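# Matrix Majorization in Large Samples without Support Restrictions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study large-sample and catalytic majorization between tuples of $d$ probability vectors with arbitrary supports. Earlier criteria cover three particular support patterns. We give a single family of multivariate Rényi divergences whose strict ordering is sufficient for every pattern, and also necessary unless a divergence on the boundary of the family is tied. This proves a conjecture of Verhagen, Tomamichel and Haapasalo on power universal elements. It also determines approximate majorization and the optimal conversion rate for every pair of tuples. For $d=2$ we settle the ties as well, and obtain necessary and sufficient conditions for exact catalytic majorization and for exact large-sample majorization, with no genericity assumption. In particular, for $d=2$, majorization of one tensor power implies majorization of all sufficiently high powers.

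## 1. Introduction

A *finite statistical experiment* is a tuple $P=(p^{(1)},\dots,p^{(d)})$ of probability vectors, one for each state of the system being observed. We regard these vectors as the columns of a matrix. Following Blackwell [2], $P$ *majorizes* $Q$, written $P\succeq Q$, if $Q=TP$ for a stochastic matrix $T$. We study two relaxations of this order. In *large samples* one compares many independent repetitions of $P$ and of $Q$. In the *catalytic* regime one compares them after adjoining the same auxiliary experiment to both.

Both relaxations are governed by Rényi divergences. Mu, Pomatto, Strack and Tamuz [12] showed this for $d=2$, and Farooq, Fritz, Haapasalo and Tomamichel [4] for all $d$, assuming that the columns have equal supports. Verhagen, Tomamichel and Haapasalo [16] treated two further patterns. In the first, no support contains another. In the second, the last support strictly contains all the others and there is no other inclusion. Both require an outcome common to all supports.

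These results leave two gaps. First, most support patterns are not covered, even one as simple as three strictly nested supports. The general case is posed as a problem in [16, Section 6]. Second, the sufficient conditions are strict inequalities and the necessary ones are not. Pairs with ties are therefore undecided, and so is the exact difference between the two relaxations, as noted in [16] and [7].

We close the first gap for all $d$ and the second for $d=2$.

In Section 3 we define a family $\mathcal D$ of divergences with values in $[0,\infty]$. Theorem 7 states that, for arbitrary experiments $P$ and $Q$, the condition

$$D(P)\ge D(Q)\ \text{ for all } D\in\mathcal D,\quad\text{strictly whenever } 0<D(P)<\infty, \tag{S}$$

implies majorization in large samples. The condition is also necessary, even for catalysis, unless a divergence on the boundary of $\mathcal D$ is tied. Theorem 7 contains the large-sample matrix majorization theorem of [4] and both exact theorems of [16]. Theorem 8 shows that the non-strict inequalities always characterize approximate majorization.

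In Section 4 we take $d=2$ and allow all ties. Theorem 9 characterizes catalytic majorization. It extends the theorem of Klimesh [11] and Turgut [14] from a uniform second column to arbitrary pairs. Theorem 12 shows that large-sample majorization is equivalent to catalytic majorization together with one explicit condition on the single-copy Bayes errors. To our knowledge this is new even for ordinary majorization of vectors.

Section 2 collects the background, Section 5 gives applications, and Section 6 describes what remains open.

## 2. Background

### 2.1. Basic definitions

All matrices under comparison have non-negative entries and $d$ columns. A matrix $X$ has columns $x^{(k)}$ and rows $x_i$. It is an *experiment* if its columns are probability vectors. We write $X\succeq Y$ if $Y=TX$ for a column-stochastic $T$. The matrix $X\boxplus Y$ is obtained by stacking, $X\boxtimes Y$ is the columnwise Kronecker product, and $X^n$ is the $n$-th $\boxtimes$-power. Logarithms are natural.

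Let $[d]=\{1,\dots,d\}$, and let $A_+$ be the probability simplex in $\mathbb R^d$, with vertices $e_k$. Single rows $v,w$ are added and multiplied entrywise, and $v^\alpha=\prod_{k\in\operatorname{supp}\alpha}v_k^{\alpha_k}$. A row is *positive* if all its entries are. The indicator row of $C\subseteq[d]$ is $1_C$, and $\mathbf 1=1_{[d]}$.

We record the support pattern of $X$ by

$$I(X,C)=\bigcap_{k\in C}\operatorname{supp}x^{(k)},\qquad \mathcal K(X)=\{C\ne\emptyset : I(X,C)\neq\emptyset\},$$

$$U_k(X)=\{\ell:\operatorname{supp}x^{(k)}\subseteq\operatorname{supp}x^{(\ell)}\}.$$

For $\alpha\in\mathbb R^d$ with $\sum_k\alpha_k=1$ and $\operatorname{supp}\alpha\subseteq C$, put

$$\Phi_{\alpha,C}(X)=\sum_{i\in I(X,C)}x_i^\alpha .$$

This is additive under $\boxplus$ and multiplicative under $\boxtimes$.

We say that $P$ majorizes $Q$ *in large samples* if $P^n\succeq Q^n$ for all sufficiently large $n$. It does so *catalytically* if $P\boxtimes R\succeq Q\boxtimes R$ for an experiment $R$ with $\mathcal K(R)\supseteq\mathcal K(P)$. Some condition on $R$ is needed, since the identity matrix would catalyse every conversion. When $P$ has a positive row, our condition only asks that $R$ have one too.

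If $P^n\succeq Q^n$ for some $n$, then

$$R=\frac1n\left(P^{n-1}\boxplus (P^{n-2}\boxtimes Q)\boxplus\dots\boxplus Q^{n-1}\right) \tag{1}$$

is a catalyst [3]. Indeed, $P\boxtimes R$ and $Q\boxtimes R$ differ only in the blocks $P^n/n$ and $Q^n/n$. The block $P^{n-1}$ ensures $\mathcal K(R)\supseteq\mathcal K(P)$.

### 2.2. Earlier results

A probability vector $p$ majorizes $q$ in the usual sense when $(p,u)\succeq(q,u)$, with $u$ uniform. For this order, Klimesh [11] and Turgut [14] characterized catalysis by strict Rényi inequalities of finite order. Large-deviation arguments give sufficient conditions for large samples [1, 9]. Catalysis does not imply large-sample majorization [5].

For $d=2$ and bounded likelihood ratios, [12] proves that strict Rényi inequalities characterize large-sample majorization of *generic* pairs. These are the pairs whose largest likelihood ratios differ and whose smallest likelihood ratios differ.

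For general $d$, the theorems of [4] and [16] assume $[d]\in\mathcal K(P)$. They apply, respectively, when

$$U_k(P)=[d],\qquad U_k(P)=\{k\},\qquad\text{or}\qquad U_k(P)=\{k,d\}\qquad\text{for all }k.$$

Haapasalo [7] has extended the first case to standard Borel sample spaces with mutually bounded densities. The thesis [15] treats the other two cases.

### 2.3. Preordered semirings and a Vergleichsstellensatz

A *preordered semiring* is a commutative semiring $S$ with a preorder respected by addition and multiplication. It is a *zerosumfree semidomain* if sums and products of non-zero elements are non-zero and $0\preceq x\preceq0$ forces $x=0$. We write $\sim$ for the equivalence relation generated by $\preceq$. An element $u\succeq1$ is *power universal* if for all non-zero $x\preceq y$ there is $n$ with $y\preceq xu^n$.

Let $\mathbb R_+$ be $[0,\infty)$ with its usual operations and order, and let $\mathbb{TR}_+$ be the same with $\max$ as addition. The superscript op reverses the order. A monotone homomorphism $\Phi$ is *degenerate* if $x\preceq y$ implies $\Phi(x)=\Phi(y)$. A *derivation at* $\Phi:S\to\mathbb R_+$ is an additive map $\Delta:S\to\mathbb R$ with $\Delta(xy)=\Delta(x)\Phi(y)+\Phi(x)\Delta(y)$.

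We use the following case of a theorem of Fritz.

**Theorem 1** ([6, Theorem 8.6]). *Let $S$ be a zerosumfree preordered semidomain with a power universal element $u$. Let $\|\cdot\|:S\to\mathbb R_{>0}^d\cup\{0\}$ be a surjective homomorphism with trivial kernel such that $x\preceq y\Rightarrow\|x\|=\|y\|\Rightarrow x\sim y$. Suppose that $y\in S$ satisfies $\|y\|=\|u\|$ and:*

1. *$\Phi(u)$ strictly exceeds $\Phi(y)$ in the order of $\mathbb K$, for every nondegenerate monotone homomorphism $\Phi:S\to\mathbb K$ with trivial kernel, where $\mathbb K\in\{\mathbb R_+,\mathbb R_+^{\rm op},\mathbb{TR}_+,\mathbb{TR}_+^{\rm op}\}$;*
2. *$\Delta(u)>\Delta(y)$ for every monotone derivation $\Delta$ at a component of $\|\cdot\|$ with $\Delta(u)=1$.*

*Then $u^n\succeq y^n$ for all sufficiently large $n$.*

## 3. The case of arbitrary supports

### 3.1. The divergences

The family $\mathcal D$ has two parts. The first, which appears in [16], consists of

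$$D_{\alpha,C}(P)=-\log\Phi_{\alpha,C}(P),\qquad \alpha\in A_+,\quad \operatorname{supp}\alpha\subseteq C\subseteq[d].$$

This is finite exactly when $C\in\mathcal K(P)$.

The second part is indexed by $k\in[d]$, by $\gamma\in A_+$ with $\gamma_k=0$, and by $t\in[0,\infty]$. If $\operatorname{supp}\gamma\not\subseteq U_k(P)$, we put $D_{k,\gamma,t}(P)=\infty$. Otherwise let $L_i=\log(p_i^{(k)}/p_i^\gamma)$, with $i$ ranging over $\operatorname{supp}p^{(k)}$, and put

$$D_{k,\gamma,t}(P)=\begin{cases}\sum_i p_i^{(k)}L_i,&t=0,\\[2pt] \frac1t\log\sum_ip_i^{(k)}e^{tL_i},&0<t<\infty,\\[2pt] \max_iL_i,&t=\infty.\end{cases}$$

This is continuous and non-decreasing in $t\in[0,\infty]$. For equal supports these quantities appear in [4].

Every $D\in\mathcal D$ is additive under $\boxtimes$. We call $D_{e_k,C}$ and $D_{k,\gamma,\infty}$ the *boundary divergences*. We say that $D$ is *tied* for $(P,Q)$ if $0<D(P)=D(Q)<\infty$.

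**Proposition 2.** *If $P$ majorizes $Q$ catalytically, then $D(P)\ge D(Q)$ for all $D\in\mathcal D$. If moreover some $D$ is tied, then some boundary divergence is tied.*

In particular, every $D\in\mathcal D$ is monotone under $\succeq$, and hence non-negative.

*Proof.* Let $X=P\boxtimes R$ and $Y=Q\boxtimes R=TX$. We may assume $D(P)<\infty$. The inequality for $t=\infty$ follows by a limit, so two cases remain. In each we define a function $\varphi$ on rows and sets $J\subseteq C\in\mathcal K(P)$.

(I) For $D_{\alpha,C}$, let $\varphi(v)=-v^\alpha$ and $J=\operatorname{supp}\alpha$.

(II) For $D_{k,\gamma,t}$ with $t<\infty$, let $C=J=\{k\}\cup\operatorname{supp}\gamma\subseteq U_k(P)$. Let $\varphi(v)=v_k(v_k/v^\gamma)^t$ if $t>0$, and $\varphi(v)=v_k\log(v_k/v^\gamma)$ if $t=0$.

Put $\varphi(0)=0$ and $F(X)=\sum_{i\in I(X,C)}\varphi(x_i)$. The function $\varphi$ is positively homogeneous. By the Hölder and log-sum inequalities, it is subadditive on rows that are positive on $C$, with equality only for rows that are proportional on $J$.

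If $i\in I(X,C)$ and $T_{ji}>0$, then $j\in I(Y,C)$. For $j\in I(Y,C)$, write $y_j=y_j'+y_j''$ with $y_j'=\sum_{i\in I(X,C)}T_{ji}x_i$. We claim that

$$\varphi(y_j)\le\varphi(y_j')\le\sum_{i\in I(X,C)}T_{ji}\,\varphi(x_i), \tag{2}$$

where the first inequality is strict unless $y_j''$ vanishes on $J$. Summing (2) over $j$ then gives $F(Y)\le F(X)$.

In case (I) the claim holds because $\varphi$ is strictly decreasing in the coordinates in $J$. Cancelling $\Phi_{\alpha,C}(R)>0$ gives $D(P)\ge D(Q)$.

In case (II), first apply case (I) with $\alpha=e_k$. It gives $1=\Phi_{e_k,C}(P)\le\Phi_{e_k,C}(Q)\le1$. Hence $C\subseteq U_k(Q)$, and equality forces the $k$-th entry of every $y''_j$ to vanish. So $y'_j$ is non-zero, and therefore positive on $C$. The claim follows because $\varphi$ is strictly decreasing in the coordinates in $J\setminus\{k\}$. For $t>0$ we cancel $R$ as before. For $t=0$ we use $F(P\boxtimes R)=F(P)\Phi_{e_k,C}(R)+F(R)$ and the same identity for $Q$.

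Now suppose that $D$ is tied. Then equality holds throughout (2). On the coordinates $J$, each $y_j$ with $j\in I(Y,C)$ is thus the sum of the mutually proportional rows $T_{ji}x_i$, $i\in I(X,C)$. Summing and cancelling $R$, we get

$$\Phi_{\alpha',C}(P)=\Phi_{\alpha',C}(Q)\quad\text{for all }\alpha'\in\mathbb R^d\text{ supported in }J\text{ with }\textstyle\sum_\ell\alpha'_\ell=1. \tag{3}$$

In case (II), take $\alpha'=(1+s)e_k-s\gamma$ and let $s\to\infty$. This shows that $D_{k,\gamma,\infty}$ is tied.

In case (I), (3) gives $D_{e_k,C}(P)=D_{e_k,C}(Q)$ for all $k\in J$. If one of these values is positive, we are done. Otherwise $C\subseteq U_k(P)\cap U_k(Q)$ for all $k\in J$. Since $D_{\alpha,C}(P)>0$, there are then $k,\ell\in J$ with $p^{(k)}\ne p^{(\ell)}$. Taking $\alpha'=(1+s)e_k-se_\ell$ and $s\to\infty$ shows that $D_{k,e_\ell,\infty}$ is tied. ∎

### 3.2. The semiring of an experiment

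Until the end of Section 3.5, fix an experiment $P$ with pairwise distinct columns and write $U_k=U_k(P)$. The idea of adapting the semiring to the support inclusions of $P$ is proposed in [16]. We also adapt it to $\mathcal K(P)$, which removes the need for a common outcome.

Call $B\subseteq[d]$ *closed* if $U_k\subseteq B$ for all $k\in B$. Each $U_k$ is closed, and so are unions and intersections of closed sets. The set $\Gamma$ of non-negative rows with closed support is therefore stable under sums, products and square roots.

Let $S_P$ consist of the zero matrix and all matrices $X$ with rows in $\Gamma$ and $\mathcal K(X)\supseteq\mathcal K(P)$. We identify matrices that differ by zero rows or by the order of their rows. We have

$$\mathcal K(X\boxplus Y)=\mathcal K(X)\cup\mathcal K(Y),\qquad \mathcal K(X\boxtimes Y)=\mathcal K(X)\cap\mathcal K(Y),$$

so $S_P$ is a preordered semiring with unit $\mathbf 1$. It contains $P$ and all positive rows. Since $\mathcal K(P)$ contains the singletons, its non-zero elements have no zero column, and it is a zerosumfree semidomain.

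Let $\|X\|$ be the row of column sums. Since $X\succeq\|X\|$, this map has the properties required in Theorem 1. Every non-zero $X$ is the product of $\|X\|$ and an experiment. Hence a monotone homomorphism is degenerate exactly when it equals $1$ on all experiments.

A row $v\in\Gamma$ need not belong to $S_P$, but $\langle v\rangle:=\mathbf 1\boxplus v$ does. For $X$ with $m$ rows and $v,w\in\Gamma$, we have

$$X\boxplus\underbrace{\mathbf 1\boxplus\dots\boxplus\mathbf 1}_{m}=\langle x_1\rangle\boxplus\dots\boxplus\langle x_m\rangle, \tag{4}$$

$$(\langle v\rangle\boxtimes\langle w\rangle)\boxplus\mathbf 1\boxplus\mathbf 1=\langle v\rangle\boxplus\langle w\rangle\boxplus\langle vw\rangle, \tag{5}$$

$$\langle v\rangle\boxplus\langle w\rangle\succeq\langle v+w\rangle\boxplus\mathbf 1. \tag{6}$$

The reverse of (6) also holds when $v$ and $w$ are proportional. The next two proofs combine this padding device, taken from [16], with the one-row analysis of [4].

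### 3.3. Monotone homomorphisms

**Proposition 3.** *Let $\Phi:S_P\to\mathbb K$ be a nondegenerate monotone homomorphism with trivial kernel, with $\mathbb K$ as in Theorem 1. Then $\mathbb K\ne\mathbb{TR}_+^{\rm op}$. On the experiments in $S_P$:*

1. *if $\mathbb K=\mathbb R_+^{\rm op}$, then $\Phi=\exp(-D_{\alpha,C})$ with $C\in\mathcal K(P)$;*
2. *if $\mathbb K=\mathbb R_+$, then $\Phi=\exp(tD_{k,\gamma,t})$ with $0<t<\infty$ and $\operatorname{supp}\gamma\subseteq U_k$;*
3. *if $\mathbb K=\mathbb{TR}_+$, then $\Phi=\exp(cD_{k,\gamma,\infty})$ with $c>0$ and $\operatorname{supp}\gamma\subseteq U_k$.*

*Proof.* We use the following fact twice: a monomial that is subadditive on positive rows has at most one positive exponent. Indeed, suppose that exponents $k\ne\ell$ are both positive. Let $v$ and $w$ be $\mathbf 1$ with the $k$-th, respectively $\ell$-th, entry replaced by $\varepsilon$. As $\varepsilon\to0$, the monomial tends to $0$ at $v$ and at $w$, but not at $v+w$.

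*The cases $\mathbb R_+$ and $\mathbb R_+^{\rm op}$.* Put $\varphi(v)=\Phi\langle v\rangle-1$ for $v\in\Gamma$. By (4), $\Phi(X)=\sum_i\varphi(x_i)$. By (5), $\varphi$ is multiplicative, so $\varphi(v)=\varphi(\sqrt v)^2\ge0$. By (6), it is subadditive for $\mathbb R_+$ and superadditive for $\mathbb R_+^{\rm op}$. It is also additive along rays, and hence positively homogeneous.

On positive rows, $\varphi$ is thus convex or concave, and so continuous. Multiplicativity gives $\varphi(v)=v^\alpha$ there, with $\sum_k\alpha_k=1$.

For closed $B$ we have $\varphi(1_B)\in\{0,1\}$. Let $C$ be the intersection of all closed $B$ with value $1$. By multiplicativity, $\varphi(1_B)=1$ exactly when $C\subseteq B$. Since $\varphi(v)=\varphi(v1_C)$, we have $\operatorname{supp}\alpha\subseteq C$. Every $v\in\Gamma$ is a positive row times $1_{\operatorname{supp}v}$, so $\Phi=\Phi_{\alpha,C}$. As $\Phi(P)\ne0$, we have $C\in\mathcal K(P)$.

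For $\mathbb R_+^{\rm op}$, the function $\varphi$ is non-negative and superadditive, hence non-decreasing. So $\alpha\in A_+$, which proves item 1.

For $\mathbb R_+$, the opening fact gives $\alpha=(1+t)e_k-t\gamma$ with $t\ge0$, $\gamma\in A_+$ and $\gamma_k=0$. Suppose $C\not\subseteq U_k$. Then $w=se_k+1_{U_k}$ has $\varphi(w)=0$, so $\varphi(\mathbf 1+w)\le1$ for all $s>0$. This fails as $s\to\infty$. Hence $k\in C\subseteq U_k$, and $I(X,C)=\operatorname{supp}x^{(k)}$ for all $X\in S_P$. Nondegeneracy excludes $t=0$, which proves item 2.

*The tropical cases.* For scalars $a,b>0$ we have $\Phi((a+b)\mathbf 1)=\max\{\Phi(a\mathbf 1),\Phi(b\mathbf 1)\}$. So $a\mapsto\Phi(a\mathbf 1)$ is non-decreasing and invariant under doubling. It is therefore constant, and $\Phi(aX)=\Phi(X)$.

Let $\mathbb K=\mathbb{TR}_+^{\rm op}$, and let $X,Y\neq0$ have the same set of non-empty row supports. Splitting rows into proportional parts does not change $\Phi$, so we may assume that $X$ and $Y$ have the same zero pattern. For large $a$, the matrix $Z=aY-X$ is non-negative and also has this pattern. Then $X\boxplus Z\succeq aY$ gives $\Phi(X)\le\Phi(Y)$ as real numbers, and by symmetry $\Phi(X)=\Phi(Y)$. The row supports of $X^n$ are the intersections of at most $n$ row supports of $X$, so this set stabilizes. Thus $\Phi(X)^n=\Phi(X)^{n+1}$ for large $n$. Since the kernel is trivial, $\Phi(X)=1$, and $\Phi$ is degenerate.

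Let $\mathbb K=\mathbb{TR}_+$. On positive rows, $\Phi$ is scale invariant and satisfies $\Phi(v+w)\le\max\{\Phi(v),\Phi(w)\}$. It is thus quasi-convex and locally bounded above. The additive function $z\mapsto\log\Phi(e^{z_1},\dots,e^{z_d})$ is therefore linear. So $\Phi(v)=v^\beta$ with $\sum_k\beta_k=0$. The opening fact gives $\beta=c(e_k-\gamma)$ with $c\ge0$, $\gamma\in A_+$ and $\gamma_k=0$.

For closed $B$, (5) with $v=w=1_B$ gives $\max\{(\Phi\langle1_B\rangle)^2,1\}=\Phi\langle1_B\rangle$, so $\Phi\langle1_B\rangle=1$. Let $v\in\Gamma$, let $\tilde v$ be any positive row agreeing with $v$ on $\operatorname{supp}v$, and let $0<\varepsilon<1$. The relations

$$\langle v\rangle\succeq(1-\varepsilon)\mathbf 1\boxplus(v+\varepsilon\mathbf 1),\qquad \langle v\rangle\boxplus\tilde v=\mathbf 1\boxplus\big(\tilde v\boxtimes\langle1_{\operatorname{supp}v}\rangle\big)$$

give

$$\max\{1,(v+\varepsilon\mathbf 1)^\beta\}\le\Phi\langle v\rangle\le\max\{1,\tilde v^\beta\}. \tag{7}$$

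An experiment $X$ has $\Phi(X)\ge1$, so (4) gives $\Phi(X)=\max_i\Phi\langle x_i\rangle$. By (7), nondegeneracy forces $c>0$. Taking $v=1_{U_k}$ and $\varepsilon\to0$ in (7) shows that $\operatorname{supp}\gamma\subseteq U_k$. If $v_k>0$, (7) now gives $\Phi\langle v\rangle=\max\{1,v^\beta\}$. If $v_k=0$, letting $\tilde v_k\to0$ gives $\Phi\langle v\rangle=1$. Since $D_{k,\gamma,\infty}\ge0$, this proves item 3. ∎

### 3.4. Monotone derivations

**Proposition 4.** *Let $\Delta$ be a monotone derivation at the $k$-th component of $\|\cdot\|$. On the experiments in $S_P$, either $\Delta=0$, or $\Delta=cD_{k,\gamma,0}$ with $c>0$ and $\operatorname{supp}\gamma\subseteq U_k$.*

*Proof.* The Leibniz rule gives $\Delta(\mathbf 1)=0$. Put $\delta(v)=\Delta\langle v\rangle$. By (4)–(6), $\Delta(X)=\sum_i\delta(x_i)$, the function $\delta$ is subadditive and additive along rays, and

$$\delta(vw)=\delta(v)w_k+v_k\delta(w). \tag{8}$$

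The function $v\mapsto\delta(v_k\mathbf 1)$ is additive and satisfies (8). It sums to $\delta(\mathbf 1)=0$ over the rows of an experiment. Subtracting it, as in [16], we may assume that $\delta(a\mathbf 1)=0$ for all $a\ge0$.

By (8), $\delta$ is now positively homogeneous. It is therefore convex, and continuous on positive rows. There $\delta(v)/v_k$ is scale invariant and turns products into sums, so

$$\delta(v)=v_k\sum_{\ell\ne k}c_\ell\log(v_k/v_\ell). \tag{9}$$

Convexity in $v_\ell$ gives $c_\ell\ge0$.

By (8), $\delta(1_{U_k})=2\delta(1_{U_k})$. So $\delta(1_{U_k})=0$, and $\delta(v1_{U_k})=\delta(v)$ for all $v\in\Gamma$. It follows that $c_\ell=0$ for $\ell\notin U_k$, and that (9), with the vanishing terms omitted, holds whenever $v_k>0$. If $v_k=0$, then $\delta(v)=2\sqrt{v_k}\,\delta(\sqrt v)=0$. Summing over rows proves the claim with $c=\sum_\ell c_\ell$. ∎

### 3.5. Power universal elements

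**Proposition 5.** *An experiment $V\in S_P$ is power universal if and only if its columns are pairwise distinct, $\mathcal K(V)=\mathcal K(P)$, and $U_k(V)=U_k$ for all $k$. In particular, $P$ is power universal.*

*Proof.* If $V$ is power universal, then $V^n\succeq P$ for some $n$. Equalities of columns, inclusions of supports and non-empty intersections of supports all pass from $V$ to $V^n$, and then to $P$. Together with $V\in S_P$, this gives the stated conditions.

Conversely, these conditions give $S_V=S_P$, so it suffices to treat $V=P$. We first show that $P^n\succeq X$ for every experiment $X\in S_P$ and all large $n$. As in [4, Lemma 12], we estimate the state and invert the error matrix. Here the estimator must also respect the zeros of $X$.

The rows of $P^n$ are indexed by words of length $n$. Let $E_k$ be the set of words whose set of letters is exactly $\operatorname{supp}p^{(k)}$ and whose empirical distribution is within $\eta$ of $p^{(k)}$. Fix $\eta>0$ so small that these sets are disjoint, and put $M_{k\ell}=(p^{(\ell)})^{\otimes n}(E_k)$.

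By the law of large numbers, $M$ tends to the identity as $n\to\infty$. Moreover, $M_{k\ell}=0$ unless $\ell\in U_k$. The matrices with this zero pattern form a unital algebra, because inclusion of supports is reflexive and transitive. Since $M^{-1}$ is a polynomial in $M$, it has this pattern too.

Consider a word outside $\bigcup_kE_k$ whose row is non-zero. The support $C$ of that row lies in $\mathcal K(P)\subseteq\mathcal K(X)$. Send the word to any outcome in $I(X,C)$. Words with zero rows can be sent anywhere. Let $Z$, a matrix of the same shape as $X$, be the total contribution of all words outside $\bigcup_kE_k$. Then $Z\to0$, and $Z$ vanishes wherever $X$ does.

Put $T'=(X-Z)M^{-1}$. The matrices $X-Z$ and $M$ have the same column sums, so the columns of $T'$ sum to $1$. Its entries are

$$T'_{j\ell}=\sum_{k:\ \ell\in U_k}(X-Z)_{jk}\,(M^{-1})_{k\ell}.$$

If $X_{j\ell}=0$, then $X_{jk}=0$ for every $k$ in this sum, because the row $x_j$ has closed support. So $T'_{j\ell}=0$. If $X_{j\ell}>0$, then $T'_{j\ell}\to X_{j\ell}$. Thus $T'$ is stochastic for large $n$. Sending each word in $E_k$ to an outcome drawn from the $k$-th column of $T'$ maps $P^n$ to $T'M+Z=X$.

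Finally, let $Y\succeq Y'$ be non-zero elements of $S_P$, and write $Y=\|Y\|\boxtimes X$ with $X$ an experiment. Then $Y\preceq\|Y\|\boxtimes P^n\preceq Y'\boxtimes P^n$ for large $n$. ∎

**Remark 6.** This confirms the conjectures of [16, Section 6] on the semirings $S^d_{\rm res}$, which are defined by a common outcome and a list of support inclusions. Close the list under reflexivity and transitivity to get sets $U_k$. Then $S^d_{\rm res}=S_P$, where $P$ is obtained by normalizing the columns of the matrix with rows $\mathbf 1+e_k$ and $1_{U_k}$, $k\in[d]$. Proposition 5 is the predicted description of the power universals.

It also follows that an experiment $V\in S^d_{\rm res}$ is power universal if and only if $\Phi(V)\ne1$ for every nondegenerate monotone homomorphism $\Phi$. If $V$ is power universal and $\Phi(V)=1$, then $\mathbf 1\preceq X\preceq V^n$ gives $\Phi(X)=1$ for every experiment $X$. If $V$ is not power universal, then there are $k\ne\ell$ with $\ell\in U_k(V)\setminus U_k$ or with $v^{(k)}=v^{(\ell)}$. In these cases $\Phi_{e_k,\{k,\ell\}}$, respectively $\Phi_{(e_k+e_\ell)/2,\{k,\ell\}}$, equals $1$ at $V$ but not at $P$.

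### 3.6. Results: applying the Vergleichsstellensatz

From now on, $P$ and $Q$ are arbitrary experiments with $d$ columns.

**Theorem 7.** *Consider the following statements.*

1. *Condition (S) holds.*
2. *$P$ majorizes $Q$ in large samples.*
3. *$P$ majorizes $Q$ catalytically.*

*Then $1\Rightarrow2\Rightarrow3$, and statement 3 implies $D(P)\ge D(Q)$ for all $D\in\mathcal D$. If no boundary divergence is tied, the three statements are equivalent.*

*Proof.* By (1) and Proposition 2, only $1\Rightarrow2$ remains to be shown.

If $p^{(k)}=p^{(\ell)}$ with $k\neq\ell$, then $D_{(e_k+e_\ell)/2,\{k,\ell\}}$ vanishes at $P$ and hence at $Q$. So $q^{(k)}=q^{(\ell)}$. Deleting column $\ell$ from both experiments preserves (S) and does not affect the conclusion. The case of one column is trivial, so we may assume that the columns of $P$ are distinct.

Since $D_{e_k,U_k(P)}$ vanishes at $P$, it vanishes at $Q$, which means $U_k(P)\subseteq U_k(Q)$. For $k\in C\in\mathcal K(P)$ we have $D_{e_k,C}(Q)\le D_{e_k,C}(P)<\infty$, so $C\in\mathcal K(Q)$. Hence $Q\in S_P$.

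By Proposition 5 we may apply Theorem 1 with $u=P$ and $y=Q$. A nondegenerate $\Phi$ has $\Phi(P)\neq1$, because every experiment in $S_P$ lies between $\mathbf 1$ and a power of $P$. The derivations to be tested have $\Delta(P)=1$. By Propositions 3 and 4, each inequality required in Theorem 1 therefore reads $D(P)>D(Q)$ for some $D\in\mathcal D$ with $0<D(P)<\infty$. These inequalities hold by (S). ∎

The approximate version needs no assumption on $P$. In particular, the hypothesis of power universality made in [16] disappears. The perturbation used in the proof is that of [4, 16].

**Theorem 8.** *The following are equivalent.*

1. *$D(P)\ge D(Q)$ for all $D=D_{\alpha,\operatorname{supp}\alpha}$ and all $D=D_{k,\gamma,t}$ with $0<t<\infty$.*
2. *$D(P)\ge D(Q)$ for all $D\in\mathcal D$.*
3. *For every $\varepsilon>0$, $P$ majorizes in large samples an experiment $Q_\varepsilon$ with $\max_k\|q^{(k)}-q_\varepsilon^{(k)}\|_1\le\varepsilon$.*
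4. *The same holds with catalytic majorization in place of large-sample majorization.*

*Proof.* Every $D\in\mathcal D$ is a pointwise limit of the divergences in statement 1. For $D_{\alpha,C}$, approach $\alpha$ by vectors with support $C$. This gives $1\Rightarrow2$.

For $2\Rightarrow3$, let $W$ have all columns equal to one strictly positive probability vector $w$. Put $Q_\varepsilon=(1-s)Q+sW$, with $0<s\le\min\{1,\varepsilon/2\}$. Then $Q\succeq Q_\varepsilon$.

No boundary divergence is tied for $(Q,Q_\varepsilon)$. First, $D_{e_k,C}(Q_\varepsilon)=0$. Second, suppose $D_{k,\gamma,\infty}(Q)=\log K$ with $1<K<\infty$. Then concavity of $v^\gamma$ gives, for every $i$,

$$(1-s)q_i^{(k)}+sw_i<K\big((1-s)q_i^\gamma+sw_i\big)\le K\big((1-s)q_i+sw_i\mathbf 1\big)^\gamma,$$

so $D_{k,\gamma,\infty}(Q_\varepsilon)<\log K$. By Proposition 2, $(Q,Q_\varepsilon)$ satisfies (S). Hence so does $(P,Q_\varepsilon)$, and Theorem 7 applies.

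The implication $3\Rightarrow4$ follows from (1). For $4\Rightarrow1$, merge any rows of $Q_\varepsilon$ beyond those of $Q$ into the first row. The resulting experiments $Q_\varepsilon'$ converge to $Q$, and $D(P)\ge D(Q_\varepsilon')$ by Proposition 2. The divergences in statement 1 are lower semicontinuous on experiments of a fixed size, so $D(P)\ge D(Q)$. ∎

## 4. The two-column case

Let $d=2$. In this section $\alpha$ is a real number. Associate with $P$ the measure

$$\mu=\sum_{i\in I(P,\{1,2\})}p_i^{(2)}\,\delta_{\log(p_i^{(1)}/p_i^{(2)})}$$

on $\mathbb R$, and define $\nu$ from $Q$ in the same way. The product $\boxtimes$ corresponds to convolution, and all products and powers of measures below are convolutions. Write $\hat\lambda(\alpha)=\int e^{\alpha x}\,d\lambda(x)$, and put

$$h(\alpha)=\hat\nu(\alpha)-\hat\mu(\alpha),\qquad G_n(t)=\int\min\{1,e^{x-t}\}\,d(\nu^n-\mu^n)(x),\qquad G=G_1 .$$

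Thus $\hat\mu(\alpha)=\sum_i(p_i^{(1)})^\alpha(p_i^{(2)})^{1-\alpha}$, summed over the common support, and

$$G(t)=\sum_j\min\{e^{-t}q_j^{(1)},q_j^{(2)}\}-\sum_i\min\{e^{-t}p_i^{(1)},p_i^{(2)}\}.$$

Blackwell's theorem for two states [2] says that $P\succeq Q$ if and only if, for every prior, the minimal Bayes error of $P$ is at most that of $Q$. Therefore

$$P^n\succeq Q^n\iff G_n\ge0\text{ on }\mathbb R. \tag{10}$$

If $\mu=\nu$, then $P$ and $Q$ majorize each other. We assume $\mu\neq\nu$ in Sections 4.1 and 4.2. Exchanging the two columns reflects the positions of the atoms, and replaces $h(\alpha)$ by $h(1-\alpha)$ and $G_n(t)$ by $e^{-t}G_n(-t)$. We refer to this as *symmetry*.

### 4.1. Catalytic majorization

Let (R) denote the following three conditions together.

* **(R1)** $h(\alpha)>0$ for $0<\alpha<1$.
* **(R2)** If $h(1)=0$, then $h'(1)<0$ and $h(\alpha)<0$ for all $\alpha>1$.
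* **(R3)** If $h(0)=0$, then $h'(0)>0$ and $h(\alpha)<0$ for all $\alpha<0$.

For full supports, (R) says that the Rényi divergences of all orders in $[1/2,\infty)$, in both directions, are strictly larger for $P$ than for $Q$. No strictness is required at order $\infty$.

**Theorem 9.** *$P$ majorizes $Q$ catalytically if and only if (R) holds.*

*Proof.* If $\mu=0$, then $h>0$ and $G\ge0$, so both statements hold. Assume $\mu\ne0$.

A catalyst has a measure $\rho\ne0$, and $G*\rho\ge0$ by (10). Direct integration gives

$$\int e^{\alpha t}(G*\rho)(t)\,dt=\frac{h(\alpha)\hat\rho(\alpha)}{\alpha(1-\alpha)},\qquad0<\alpha<1. \tag{11}$$

Since $\mu\ne\nu$, the right side is not identically zero. So the continuous function $G*\rho$ is not identically zero, and the left side is positive. This gives (R1).

If $h(1)=0$, then the bounded function $G*\rho$ vanishes for large $t$. The left side of (11) is then analytic and positive for all $\alpha>0$, and the identity extends to this range. This gives (R2), and (R3) follows by symmetry.

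For the converse we cancel the common part of $P$ and $Q$, as is done for vectors in [11, 14]. After merging and splitting proportional rows, we can write $P=Z\boxplus P'$ and $Q=Z\boxplus Q'$, where no non-zero row of $P'$ is proportional to a non-zero row of $Q'$. The matrices $P'$ and $Q'$ have the same column sums $c_1,c_2$. These are positive, because (R1) forces $Q'$ to have a positive row.

Normalizing the columns gives experiments $\tilde P,\tilde Q$. It multiplies $h$ by $c_1^{-\alpha}c_2^{\alpha-1}$, so (R) is preserved. It suffices to find a catalyst with a positive row for $(\tilde P,\tilde Q)$, since we can then rescale the columns and restore $Z$.

If $\tilde P$ has no positive row, then $\tilde P\succeq\tilde Q$ by (10), and $\mathbf 1$ is a catalyst. Otherwise, by Theorem 7, it suffices to verify (S) for $(\tilde P,\tilde Q)$. The divergences $D_{e_k,\{k\}}$ vanish identically, and (R1) covers $D_{(\alpha,1-\alpha),\{1,2\}}$ for $0<\alpha<1$. By symmetry, only $D_{e_1,\{1,2\}}$ and $D_{1,e_2,t}$ remain. By (R1), $h(1)\ge0$.

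If $h(1)>0$, the inequality for $D_{e_1,\{1,2\}}$ is strict. Then $\tilde P$ has a row $(x,0)$ with $x>0$, so $D_{1,e_2,t}(\tilde P)=\infty$ for all $t$.

If $h(1)=0$, the rows of the form $(x,0)$ have the same total weight in $\tilde P$ and $\tilde Q$. By the cancellation this weight is zero, so $D_{e_1,\{1,2\}}$ vanishes on both. Condition (R2) gives the strict inequality for $D_{1,e_2,t}$ when $0\le t<\infty$, and hence the non-strict one when $t=\infty$. Equality at $t=\infty$ would mean that $\tilde P$ and $\tilde Q$ have proportional rows, which is excluded. ∎

### 4.2. Majorization in large samples

Let $\Omega=\operatorname{supp}\mu\cup\operatorname{supp}\nu$, with $a=\max\Omega$ and $b=\min\Omega$. Let $\Sigma_+$ be the set of all finite sums, with repetition allowed, of the numbers $a-x$, $x\in\Omega$. Let $\Sigma_-$ be the corresponding set for the numbers $b-x$. The additional condition for large samples is the following.

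* **(E)** Whenever $G(t)<0$, there are $s\in\Sigma_+$ and $s'\in\Sigma_-$ with $G(t+s)>0$ and $G(t+s')>0$.

The function $G$ is continuous and piecewise affine in $e^{-t}$, with finitely many pieces. It equals $h(0)$ on $(-\infty,b]$ and $e^{-t}h(1)$ on $[a,\infty)$. Given (R), checking (E) therefore involves finitely many translates of finitely many intervals. Condition (E) is analogous to the boundary conditions in Handelman's criterion for eventual positivity of polynomials [8].

We first treat thresholds near the largest likelihood ratio, where ties matter. Let $\rho_n=\sum_{j=0}^{n-1}\mu^j\nu^{n-1-j}$ and $w_n(r)=\rho_n\{(n-1)a-r\}$. Then $w_n$ is supported in $\Sigma_+$, and $w_n(0)>0$. Since $\nu^n-\mu^n=(\nu-\mu)\rho_n$,

$$G_n\big(t+(n-1)a\big)=\sum_{r\in\Sigma_+}w_n(r)\,G(t+r). \tag{12}$$

When $h(1)=0$, the identity $\min\{1,e^y\}=e^y-(e^y-1)_+$ also gives

$$G_n(t)=\int(e^{x-t}-1)_+\,d(\mu^n-\nu^n)(x). \tag{13}$$

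**Lemma 10.** *Assume (R), (E) and $h(1)=0$. Then $\mu\{a\}>0$, and there is $\varepsilon>0$ such that $G_n\ge0$ on $[n(a-\varepsilon),\infty)$ for all large $n$.*

*Proof.* As $\alpha\to\infty$, $e^{-\alpha a}h(\alpha)\to\nu\{a\}-\mu\{a\}$. So (R2) gives $\mu\{a\}\ge\nu\{a\}$, and hence $\mu\{a\}>0$.

*Case 1: $\mu\{a\}>\nu\{a\}$.* Choose a large $\alpha>0$, and then $\varepsilon>0$, such that $e^{-\alpha(a-\varepsilon)}\hat\nu(\alpha)\le\mu\{a\}$. Markov's inequality gives $\nu^n[n(a-\varepsilon),\infty)\le\mu^n\{na\}$. For $t\ge n(a-\varepsilon)$, the integrand in (13) is non-decreasing and vanishes below $n(a-\varepsilon)$. Since $\nu^n$ has no mass above $na$, we get $G_n(t)\ge0$.

*Case 2: $\mu\{a\}=\nu\{a\}=c$.* We show that each negative term in (12) is outweighed by positive terms with larger $r$. Since $\mu\ne\nu$, we have $b<a$, so $\Sigma_0=\Sigma_+\cap(0,a-b]$ is finite and non-empty.

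Let $G^+$ and $G^-$ be the positive and negative parts of $G$. The function $G$ vanishes on $[a,\infty)$ and is non-negative on $(-\infty,b]$. By (E), the sum $\sum_{s\in\Sigma_0}G^+(t+s)$ is therefore positive wherever $G^-(t)$ is. We claim that there is a constant $K\ge1$ with

$$G^-(t)\le K\sum_{s\in\Sigma_0}G^+(t+s)\qquad\text{for all }t. \tag{14}$$

To see this, divide $[b,a]$ into finitely many closed intervals on which both sides are affine in $e^{-t}$. Choose $K$ so that (14) holds at their endpoints. It then holds on $[b,a]$ by interpolation, and $G^-$ vanishes elsewhere.

Next write $\mu=c\,\delta_a(\delta_0+\mu_0)$ and $\nu=c\,\delta_a(\delta_0+\nu_0)$. The non-negative measures $\mu_0,\nu_0$ are supported in $(-\infty,-g]$, where $g=\min\Sigma_0$. Put $\eta_N=\sum_{j=0}^N\mu_0^j\nu_0^{N-j}$. Dividing $(1+y)^n-(1+z)^n$ by $y-z$ gives the polynomial identity

$$\sum_{j=0}^{n-1}(1+y)^j(1+z)^{n-1-j}=\sum_{N\ge0}\binom n{N+1}\sum_{j=0}^Ny^jz^{N-j}.$$

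Hence

$$w_n(r)=c^{n-1}\sum_{N\ge0}\binom n{N+1}\eta_N\{-r\},$$

and only terms with $N\le r/g$ contribute.

Let $\theta$ be the least mass of an atom of $\mu_0$ or $\nu_0$, and let $s=a-x>0$ with $x\in\Omega$. Since $\eta_{N+1}\ge\mu_0\eta_N$ and $\eta_{N+1}\ge\nu_0\eta_N$, we have $\eta_{N+1}\{-r-s\}\ge\theta\,\eta_N\{-r\}$. Also $\binom n{N+2}=\frac{n-1-N}{N+2}\binom n{N+1}$. Therefore

$$w_n(r+s)\ge\theta\,\frac{n-1-r/g}{2+r/g}\;w_n(r)\qquad(r\ge0).$$

Choose $\varepsilon>0$ so small that the factor on the right is at least $K|\Sigma_0|$ for $0\le r\le2\varepsilon n$ and all large $n$. Every element of $\Sigma_0$ is a sum of such steps $s$, of total length at most $a-b$. Iterating, we get for large $n$

$$w_n(r+s)\ge K|\Sigma_0|\,w_n(r)\qquad(0\le r\le\varepsilon n,\ s\in\Sigma_0). \tag{15}$$

Suppose $t+(n-1)a\ge n(a-\varepsilon)$, that is, $t\ge a-\varepsilon n$. Then $G^-(t+r)=0$ for $r>\varepsilon n$. By (14) and (15),

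$$\sum_rw_n(r)G^-(t+r)\le\frac1{|\Sigma_0|}\sum_{s\in\Sigma_0}\ \sum_{r\le\varepsilon n}w_n(r+s)G^+(t+r+s)\le\sum_rw_n(r)G^+(t+r),$$

where $r$ ranges over $\Sigma_+$. So (12) is non-negative. ∎

The other thresholds are handled by large deviations, in the manner of [1, 9, 12]. For a non-zero, finitely supported positive measure $\lambda$, put $\Lambda_\lambda=\log\hat\lambda$ and

$$E_\lambda(\tau)=\min_{0\le\alpha\le1}\big(\Lambda_\lambda(\alpha)-\alpha\tau\big),\qquad E^+_\lambda(\tau)=\inf_{\alpha\ge1}\big(\Lambda_\lambda(\alpha)-\alpha\tau\big).$$

The function $E_\lambda$ is continuous, and $E_\lambda^+$ is concave and upper semicontinuous. For $\tau<\max\operatorname{supp}\lambda$ the infimum is attained, so $E^+_\lambda$ is finite and continuous there. We need the following form of Cramér's theorem.

**Lemma 11.** *For every $\tau\in\mathbb R$,*

$$\frac1n\log\int\min\{1,e^{x-n\tau}\}\,d\lambda^n\to E_\lambda(\tau),\qquad\frac1n\log\int(e^{x-n\tau}-1)_+\,d\lambda^n\le E_\lambda^+(\tau).$$

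*The second sequence converges to $E^+_\lambda(\tau)$ if $\Lambda'_\lambda(1)\le\tau<\max\operatorname{supp}\lambda$.*

*Proof.* Write $\Lambda=\Lambda_\lambda$. The upper bounds follow from $\min\{1,e^y\}\le e^{\alpha y}$ for $0\le\alpha\le1$, and from $(e^y-1)_+\le e^{\alpha y}$ for $\alpha\ge1$.

Fix $\alpha\ge0$ and $\zeta>0$, and let $B_n=\{x:|x/n-\Lambda'(\alpha)|\le\zeta\}$. The law of large numbers for the probability measure $e^{\alpha x-\Lambda(\alpha)}d\lambda(x)$ gives, for large $n$,

$$\lambda^n(B_n)\ge\tfrac12\exp\big[n\big(\Lambda(\alpha)-\alpha\Lambda'(\alpha)-\alpha\zeta\big)\big].$$

For the first limit, let $\alpha$ attain $E_\lambda(\tau)$. The first-order conditions give $\min\{0,\Lambda'(\alpha)-\tau\}=\alpha(\Lambda'(\alpha)-\tau)$. On $B_n$ the integrand is therefore at least $\exp[n(\alpha\Lambda'(\alpha)-\alpha\tau-\zeta)]$. Multiply the two bounds and let $\zeta\to0$.

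For the second limit, take $\tau<\tau'<\max\operatorname{supp}\lambda$ and $\alpha>1$ with $\Lambda'(\alpha)=\tau'$. If $\zeta<\tau'-\tau$, the integrand is at least $1$ on $B_n$ for large $n$. Letting $\zeta\to0$, the lower limit is at least $\Lambda(\alpha)-\alpha\tau'\ge E^+_\lambda(\tau')$. Now let $\tau'\downarrow\tau$. ∎

**Theorem 12.** *The following are equivalent.*

1. *$P^n\succeq Q^n$ for some $n\ge1$.*
2. *$P^n\succeq Q^n$ for all sufficiently large $n$.*
3. *Conditions (R) and (E) hold.*

*Proof.* If $\mu=0$, all three statements hold, so assume $\mu\ne0$. The implication $2\Rightarrow1$ is trivial.

$1\Rightarrow3$. Condition (R) follows from (1) and Theorem 9. If $G(t)<0$ and $G\le0$ on $t+\Sigma_+$, then (12) is negative, contradicting (10). The statement about $\Sigma_-$ follows by symmetry.

$3\Rightarrow2$. By (R1), $\nu\ne0$ and $h(0),h(1)\ge0$. For $t\le nb$ we have $G_n(t)=\hat\nu(0)^n-\hat\mu(0)^n\ge0$. For $t\ge na$ we have $G_n(t)=e^{-t}(\hat\nu(1)^n-\hat\mu(1)^n)\ge0$.

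Call $\tau$ *good* if there are a neighbourhood of $\tau$ and an $n_0$ such that $G_n(n\tau')\ge0$ for all $\tau'$ in that neighbourhood and all $n\ge n_0$. By compactness and (10), it suffices to show that every $\tau\in[b,a]$ is good.

We have two sufficient criteria:

(A) $E_\nu(\tau)>E_\mu(\tau)$;

(B) $h(1)=0$, $\ \Lambda_\mu'(1)\le\tau<a$, and $E^+_\mu(\tau)>E^+_\nu(\tau)$.

Indeed, under (A) we have $E_\nu(\tau+\zeta)>E_\mu(\tau-\zeta)$ for small $\zeta>0$. The integrals in Lemma 11 are non-increasing in $\tau$, so that lemma gives $G_n(n\tau')\ge0$ for $|\tau'-\tau|\le\zeta$ and large $n$. Under (B), Lemma 10 gives $a=\max\operatorname{supp}\mu$. So $E^+_\mu(\tau+\zeta)>E^+_\nu(\tau-\zeta)$ for small $\zeta$, and the same argument applies to (13).

Now fix $\tau\in[b,a]$, and let $\alpha_0\in[0,1]$ attain $E_\nu(\tau)$. If $h(\alpha_0)>0$, then (A) holds. Otherwise $\alpha_0\in\{0,1\}$ and $h(\alpha_0)=0$, and by symmetry we may assume $\alpha_0=1$. Then $\Lambda_\mu(1)=\Lambda_\nu(1)$. By (R2), $\Lambda'_\mu(1)>\Lambda'_\nu(1)$, and $\Lambda_\mu>\Lambda_\nu$ on $(1,\infty)$. There are three possibilities.

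* If $\tau<\Lambda_\mu'(1)$, then $\Lambda_\mu(\alpha)-\alpha\tau$ has positive derivative at $\alpha=1$. So $E_\mu(\tau)<\Lambda_\mu(1)-\tau=E_\nu(\tau)$, and (A) holds.
* If $\Lambda'_\mu(1)\le\tau<a$, let $\alpha_1\ge1$ attain $E^+_\mu(\tau)$. If $\alpha_1>1$, then $E^+_\nu(\tau)\le\Lambda_\nu(\alpha_1)-\alpha_1\tau<E_\mu^+(\tau)$. If $\alpha_1=1$, then $\Lambda'_\nu(1)<\tau$ gives $E^+_\nu(\tau)<\Lambda_\nu(1)-\tau=E^+_\mu(\tau)$. In both cases (B) holds.
* If $\tau=a$, then $\tau$ is good by Lemma 10. ∎

The proof uses (E) only when $\mu$ and $\nu$ have the same mass at $a$ or at $b$. In all other cases, catalytic and large-sample majorization coincide.

### 4.3. Two examples

**Example 13.** For $z>10$, let

$$p=\frac{(z,10,5,5,0)}{z+20},\qquad q=\frac{(z,8,8,2,2)}{z+20},$$

and let $P=(p,u)$ and $Q=(q,u)$ with $u$ uniform. Without the common entry $z$, this is the example of Jonathan and Plenio [10]. Their catalyst $(3/5,2/5)$ works for every $z$, so (R) holds.

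In the variable $y=(z+20)e^t/5$, the function $G$ is negative on $(4,6)$, positive on $(0,4)\cup(6,10)$, and zero elsewhere. The part of (E) concerning $\Sigma_-$ is clear. The non-zero shifts in $\Sigma_+$ multiply $y$ by at least $z/10$, and they include multiplication by every power of $z/10$. They can move each $y\in(4,6)$ into $(6,10)$ exactly when $z/10\le10/6$.

Thus $p^{\otimes n}$ majorizes $q^{\otimes n}$ for all large $n$ if $z\le50/3$, and for no $n$ if $z>50/3$.

**Example 14.** For two columns of full support, Theorem 9 says that strict inequality for all non-boundary divergences implies catalysis. This fails for three columns. Take

$$P=\frac16\begin{pmatrix}4&1&1\\1&4&1\\1&1&4\end{pmatrix},\qquad Q=\frac1{100}\begin{pmatrix}4&1&2\\96&99&98\end{pmatrix}.$$

We first check the strict inequalities. For all $k,\gamma$ and $0<t<\infty$,

$$\exp(tD_{k,\gamma,t}(Q))\le0.04\cdot4^t+0.96^{1-t},\qquad\exp(tD_{k,\gamma,t}(P))\ge\tfrac23\,4^t.$$

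For $t\ge1$ the first bound is at most $0.29\cdot4^t$. For $0\le t\le1$, monotonicity in $t$ gives

$$D_{k,\gamma,t}(Q)\le\log1.16<\log2=D_{k,\gamma,0}(P)\le D_{k,\gamma,t}(P).$$

Next let $\alpha\in A_+$ have largest entry $1-s<1$. Jensen's inequality and the bound at $t=0$ give $\Phi_{\alpha,C}(Q)\ge1.16^{-s}\ge1-0.16s$. Since $4^x\le1+\frac32x+\frac32x^2$ on $[0,1]$ and $\sum_\ell\alpha_\ell^2\le1-s$, we have $\Phi_{\alpha,C}(P)=\frac16\sum_\ell4^{\alpha_\ell}\le1-s/4$. So every non-boundary inequality is strict.

Suppose that $R$ is a catalyst. Each $\Phi_{e_k,[3]}$ takes the same value on $P\boxtimes R$ and $Q\boxtimes R$. By the equality case of (2), the positive rows of $Q\boxtimes R$ are non-negative combinations of the positive rows of $P\boxtimes R$.

Order positive rows lexicographically by the pair $(v_1/v_2,\,v_3/v_1)$. A combination of rows never exceeds the largest of them, and the largest pair is multiplicative under $\boxtimes$. Cancelling $R$, the largest pair of $Q$ is at most that of $P$. But these pairs are $(4,1/2)$ and $(4,1/4)$ respectively, a contradiction.

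## 5. Some applications

### 5.1. Achievable rates

Let $m_n=\sup\{m\ge0:P^n\succeq Q^m\}$ and $r(P\to Q)=\liminf_nm_n/n$. The rate formula of [16] extends, by the same argument, to all pairs of experiments.

**Corollary 15.** *For all experiments $P$ and $Q$ with $d$ columns,*

$$r(P\to Q)=\inf\left\{\frac{D(P)}{D(Q)}\ :\ D\in\mathcal D,\ D(P)<\infty,\ D(Q)>0\right\},$$

*where $\inf\emptyset=\infty$ and $x/\infty=0$.*

*Proof.* If $P^n\succeq Q^m$, then $nD(P)\ge mD(Q)$, so the rate is at most the infimum. If $i,j$ are positive integers with $i/j$ below the infimum, then $(P^j,Q^i)$ satisfies (S). Theorem 7 then gives $m_n\ge i\lfloor n/j\rfloor$ for large $n$, so the rate is at least $i/j$. ∎

### 5.2. Thermal majorization and entanglement

Consider quantum states that are diagonal in a fixed energy eigenbasis. Converting $(\rho_1,\dots,\rho_m)$ into $(\sigma_1,\dots,\sigma_m)$ by one Gibbs-preserving channel is matrix majorization, with the Gibbs distribution as an additional column. The approach of [16] to the approximate catalytic version of this problem requires the input to be power universal in the dominating column semiring.

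Theorem 8 gives necessary and sufficient conditions for inputs with arbitrary supports. Taking $w$ in its proof to be the Gibbs distribution leaves that column unperturbed. For $m=1$, Theorems 9 and 12 also decide exact catalytic and exact many-copy conversion.

By Nielsen's theorem [13], a pure bipartite state with Schmidt vector $q$ can be converted by local operations and classical communication into one with Schmidt vector $p$ exactly when $p$ majorizes $q$. Theorem 12, applied to $(p,u)$ and $(q,u)$, therefore characterizes the exact multiple-copy entanglement transformations studied in [3, 5].

## 6. Conclusion and outlook

A single family of divergences governs large-sample and catalytic matrix majorization for all supports. The supports of the input enter only by deciding which of these divergences are zero or infinite. Approximate majorization and optimal rates are characterized for all pairs of finite experiments. Exact majorization is characterized for all pairs when $d=2$, and for all pairs without a boundary tie when $d\ge3$.

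We have not characterized exact majorization for $d\ge3$ in the presence of boundary ties. Example 14 shows that further obstructions of a lexicographic kind arise there. We also do not know whether, for $d\ge3$, majorization of one power implies majorization of all large powers.
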